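\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Homology and rational homotopy type of the orbit spaces of the canonical torus action on the complex Grassmannians $G_{n,k}$ and on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the orbit space of the complex Grassmann manifold $G_{n,k}$ by the compact torus $T^n$ for arbitrary $n$ and $k$. We prove that $G_{n,k}/T^n$ has the rational homotopy type of a wedge of spheres of dimensions $n+1,n+3,\ldots$, and we find a closed generating function for the numbers of these spheres. We also prove that its integral homology has no $p$-torsion for $p>\min(k,n-k)$.

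The method applies to any compact simple Lie group $G$ of rank $r$ with maximal torus $T$. For every closed connected subgroup $H\supset T$ we prove that $(G/H)/T$ is rationally a wedge of spheres of dimensions $r+2,r+4,\ldots$, and that its torsion primes divide the order of the Weyl group. For all flag manifolds we compute the Betti numbers of the orbit space.\footnote{keywords: torus action, orbit space, Grassmann manifold, flag manifold, Weyl group, Tutte polynomial}
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit space of a projective toric manifold by its compact torus is the moment polytope. For torus actions of positive complexity the orbit space carries topology which the polytope does not see. The basic examples are the Grassmann manifolds $G_{n,k}$ of $k$-dimensional subspaces in $\C^n$, on which the canonical action of $T^n$ has complexity $(k-1)(n-k-1)$. Buchstaber and Terzi\'c~\cite{BT4} settled the first non-toric case by proving that $G_{4,2}/T^4$ is homeomorphic to $S^5$. Our aim is to find what replaces this sphere for all $n$ and $k$.

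We prove that $G_{n,k}/T^n$ is rationally a wedge of spheres and that its homology has no $p$-torsion for $p>\min(k,n-k)$. Its Poincar\'e polynomial is $1+t^{n-1}e_{n,k}(t^2)$, where the polynomials $e_{n,k}$ are determined by the Gaussian binomial coefficients through the identity
\begin{equation}\label{gen}
1+\sum_{n\geq 1}\sum_{k=0}^{n}\bigl(1-(-1)^{n}e_{n,k}(q)\bigr)\frac{u^kz^n}{n!}
=\Bigl(\sum_{n\geq 0}\sum_{k=0}^{n}\binom{n}{k}_{\!q}\frac{u^kz^n}{(1-q)^n\,n!}\Bigr)^{1-q}.
\end{equation}
This is Theorem~\ref{grass}. For example, $G_{6,3}/T^6$ has the Poincar\'e polynomial $1+6t^7+10t^9+6t^{11}+t^{13}$.

We derive this from results on an arbitrary compact simple Lie group $G$ of rank $r$, with maximal torus $T$ and Weyl group $W$. For a closed connected subgroup $H\supset T$ we prove that the reduced homology of $(G/H)/T$ with coefficients in $\Z[1/|W|]$ is free and lies in the degrees $r+2,r+4,\ldots$ (Theorem~\ref{parity}), and that this space is rationally a wedge of spheres (Theorem~\ref{wedge}). When $G/H$ is a flag manifold we compute all the Betti numbers (Theorem~\ref{betti}). The main step is a homotopy, given in Lemma~\ref{homotopy}, which forces $W$ to act trivially on the cohomology in all the remaining degrees.

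Let us recall what is known. The theorem of~\cite{BT4} was extended to actions of complexity one in general position by Karshon and Tolman~\cite{KT} and by Ayzenberg and Masuda~\cite{AM}. The integral homology of $G_{5,2}/T^5$ was computed by Buchstaber and Terzi\'c~\cite{BT5} and by S\"u\ss~\cite{S5}; for its homotopy type see~\cite{BT5},~\cite{GS}. Ivanovi\'c and Terzi\'c~\cite{IT} studied the $\Z_2$-homology of $G_{n,2}/T^n$, with explicit results for $n=5,6$. S\"u\ss~\cite{SQ} described the orbit spaces of the complex quadrics. Models for orbit spaces in terms of chambers and Chow quotients are constructed in~\cite{BTR} and~\cite{SM}. For general $G/H$, Kuroki and Solomadin~\cite{KS} deduced from~\cite{AM} that the reduced rational cohomology of the orbit space vanishes in the degrees $\leq 3$, and for a list of symmetric spaces in the degrees $\leq 4$. Theorem~\ref{parity} extends this range to $r+1$ and excludes every second degree above it.

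The case $k=2$ is special. By Hausmann and Knutson~\cite{HK}, $G_{n,2}/T^n$ is the space of $n$-gons in $\R^3$ up to orientation preserving similarities. This is Kendall's shape space of $n$ points in $\R^3$, whose homology is calculated in~\cite{KBCL}, so we claim no novelty for the homology groups when $k=2$. We do not know of an earlier computation of the Betti numbers for any $3\leq k\leq n-3$.

Two earlier ideas are essential for us. Hughes and Swartz~\cite{HS} expressed the homology of a linear torus quotient of a sphere by the Tutte polynomial, and we apply their result to each Schubert cell. Sums of Tutte polynomials over Schubert cells were used by Gunnells, Letellier and Rodriguez Villegas~\cite{GLV} to count torus orbits over finite fields, and our passage to~\eqref{gen} is a signed version of such a count.

We do not determine the homeomorphism type of $G_{n,k}/T^n$, nor its torsion at the primes $p\leq\min(k,n-k)$ beyond degree five. Such torsion does occur: we show that $\pi_5(G_{n,k}/T^n)=\Z_2$ whenever $n\geq5$ and $2\leq k\leq n-2$.

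\section{Generalities}\label{general}

We use sheaf cohomology $H^*$, and cohomology with compact supports $H^*_c$, with coefficients in a field $\K$. The corresponding Poincar\'e polynomials are denoted by $\PP$ and $\PP_c$. The orbit spaces we consider are semialgebraic. So the compact ones are finite polyhedra, and for them $H^*$ is the singular cohomology.

Let $G$ be a compact connected Lie group with simple Lie algebra, $T$ a maximal torus, $r=\dim T$ and $W$ the Weyl group. Let $S$ be the set of simple roots, which we identify with the set of vertices of the Dynkin diagram. A flag manifold of $G$ is a space $M=G^{\C}/P$, where $P$ is a standard parabolic subgroup; we allow $M$ to be a point. We put $X=M/T$. The normalizer of $T$ acts on $M$, and this gives an action of $W$ on $X$.

Recall that $M$ is the disjoint union of the Schubert cells $C_w$, where $w$ runs through the set $W^P$ of shortest coset representatives. The closure of a cell is obtained by adding cells of smaller dimension. There is a $T$-equivariant isomorphism
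\[
C_w\cong V_w=\bigoplus_{\alpha\in\Phi_w}\C_\alpha,\qquad \Phi_w=\{\alpha>0\mid w^{-1}\alpha<0\},
\]
where $\C_\alpha$ is the one-dimensional representation given by the root $\alpha$. We denote the fixed point of $C_w$ by $w$ as well. If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is a reduced decomposition, then $\Phi_w$ consists of the roots $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. Hence $\Phi_w$ has the same linear span as the set $\supp w=\{\alpha_1,\ldots,\alpha_l\}\subset S$.

For $J\subset S$ put
\[
M_J=\bigcup_{\supp w\subset J}C_w,\qquad X_J=M_J/T.
\]
The set $M_J$ is the orbit of the base point under the Levi subgroup with the simple roots $J$. It is closed, and it is fixed pointwise by the torus $T_J=(\bigcap_{\alpha\in J}\ker\alpha)^0$. For a connected $\Gamma\subset S$ the space $M_\Gamma$ is a flag manifold of a simple group of rank $|\Gamma|$. In general $M_J$ is the product of the $M_\Gamma$ over the connected components $\Gamma$ of $J$, and $T$ maps onto the product of the maximal tori of the corresponding adjoint groups. Therefore
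\begin{equation}\label{product}
X_J=\prod_{\Gamma}X_\Gamma,
\end{equation}
compatibly with the inclusions. The space $X_\emptyset$ is a point. We also put
\[
M'=\bigcup_{J\neq S}M_J,\qquad X'=M'/T.
\]

We need Oliver's solution of the Conner conjecture~\cite{O}, see also~\cite{LMM}, in the following form: if a compact Lie group acts smoothly on a closed manifold $Z$ with $\widetilde H^*(Z;\K)=0$, then the reduced $\K$-cohomology of the orbit space vanishes as well. It has the following standard consequence.

\begin{lem}\label{average}
Let $K$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W_K$, which acts smoothly on a closed manifold $Y$. If $|W_K|$ is invertible in $\K$, then the projection induces an isomorphism $H^*(Y/K)\cong H^*(Y/T)^{W_K}$.
\end{lem}
\begin{proof}
Let $N$ be the normalizer of $T$ in $K$. The transfer for the finite group $W_K$ gives $H^*(Y/N)=H^*(Y/T)^{W_K}$ and $H^*(N\backslash K)=H^*(T\backslash K)^{W_K}$. Thus $N\backslash K$ has cohomology only in even degrees. Its Euler characteristic is $1$, so it is $\K$-acyclic. The fibre of $Y/N\to Y/K$ over the orbit of $y$ is the quotient of $N\backslash K$ by the stabilizer $K_y$. It is $\K$-acyclic by Oliver's theorem, and the Vietoris--Begle theorem gives $H^*(Y/K)\cong H^*(Y/N)$.
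\end{proof}

\section{The orbit spaces of the Schubert cells}

For a finite list $A$ of characters of a torus denote by $\rk A$ the dimension of its linear span, and put
\[
\tau_A(q)=\sum_{B\subset A}(-1)^{\rk A-\rk B}(q-1)^{|B|-\rk B}.
\]
This is the value of the Tutte polynomial of $A$ at $(0,q)$. Note that $\tau_A(0)=\pm\sum_B(-1)^{|B|}=0$ if $A$ is not empty. The next statement is the theorem of Hughes and Swartz~\cite{HS}, written for the cone over their space. We include their argument for completeness.

\begin{lem}\label{linear}
Let a torus $T$ act on $V=\bigoplus_{\alpha\in A}\C_\alpha$. Then $\PP_c(V/T)=t^{\rk A}\tau_A(t^2)$ for any field $\K$.
\end{lem}
\begin{proof}
We use induction on $|A|$, the empty list being trivial. A zero character multiplies both sides by $t^2$, so assume that there is none. Passing to the effective quotient of $T$, we may assume that $A$ generates the character lattice. Then there is $\alpha\in A$ such that the number of components of $K=\ker\alpha$ is invertible in $\K$. Write $A'=A-\alpha$ and $V=V'\oplus\C_\alpha$, and let $A''$ be the list of the restrictions of $A'$ to $K^0$. Separating the sublists which contain $\alpha$ we get
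\[
\tau_A=(-1)^{\rk A-\rk A'}\tau_{A'}+\tau_{A''}.
\]

If $\rk A'<\rk A$, then $\tau_{A''}=\tau_{A'}$ and $\tau_A=0$. In this case some circle acts trivially on $V'$ and non-trivially on $\C_\alpha$. Hence $V/T=V'/T\times[0,\infty)$ and $H_c^*(V/T)=0$.

Let $\rk A'=\rk A$. The complement of the closed subset $V'/T$ in $V/T$ is $V'/K\times\R_{>0}$. The finite group $K/K^0$ acts trivially on $H_c^*(V'/K^0)$, since its action extends to the connected group $T/K^0$. So $H^*_c(V'/K)=H^*_c(V'/K^0)$. By induction the closed subset and its complement have the polynomials $t^{\rk A}\tau_{A'}(t^2)$ and $t^{\rk A}\tau_{A''}(t^2)$. All the degrees have the same parity, so the connecting homomorphisms vanish and the polynomials add.
\end{proof}

We write $\tau_w$ for $\tau_{\Phi_w}$. The space $X-X'$ is the union of the sets $C_w/T$ with $\supp w=S$. Their cohomology lies in degrees congruent to $r$ modulo $2$. Adding them one at a time in the order of increasing dimension we obtain:

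\begin{cor}\label{open}
For any field
\[
\PP_c(X-X')=t^r\sum_{\supp w=S}\tau_w(t^2).
\]
In particular, the restriction $H^i(X)\to H^i(X')$ is injective for $i\notin\{r+2,r+4,\ldots\}$.
\end{cor}

\section{The action of the Weyl group on the orbit space}

The subspace $X'$ is in general not invariant under $W$. We show that, nevertheless, some reflections do not change the homotopy class of its inclusion $\iota:X'\to X$. We say that a root has full support if every simple root enters it with a non-zero coefficient.

\begin{lem}\label{homotopy}
If a root $\beta$ has full support, then the maps $\iota$ and $s_\beta\circ\iota$ are homotopic.
\end{lem}
\begin{proof}
The subtorus $T_\beta=(\ker\beta)^0$ has codimension one in $T$. For $J\neq S$ the root $\beta$ is not in the span of $J$, so it is non-trivial on $T_J$ and $T=T_\beta T_J$. Since $T_J$ fixes $M_J$, the tori $T$ and $T_\beta$ have the same orbits on $M_J$. This holds for all $J\neq S$, and therefore
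\[
X'=M'/T_\beta.
\]
The centralizer of $T_\beta$ in $G$ is connected and contains a representative $n_\beta$ of $s_\beta$. Choose in it a path $g_\theta$ from the identity to $n_\beta$. The maps $x\mapsto g_\theta x$ commute with $T_\beta$, so they induce a homotopy
\[
X'=M'/T_\beta\longrightarrow M/T_\beta\longrightarrow M/T=X
\]
from $\iota$ to $s_\beta\circ\iota$.
\end{proof}

\begin{prop}\label{trivial}
For any field and any $i\notin\{r+2,r+4,\ldots\}$ the group $W$ acts trivially on $H^i(X)$.
\end{prop}
\begin{proof}
If $\beta$ has full support, then $\iota^*s_\beta^*=\iota^*$ by Lemma~\ref{homotopy}. By Corollary~\ref{open} the map $\iota^*$ is injective on $H^i(X)$, so $s_\beta$ lies in the kernel of the action of $W$ on $H^i(X)$.

Every root is $W$-conjugate to a dominant root $\beta$, and such a root has full support. Otherwise, since the Dynkin diagram is connected, there is a simple root $\alpha$ which is adjacent to the support of $\beta$ and does not belong to it, and then $(\beta,\alpha)<0$. The kernel of the action is a normal subgroup. Hence it contains all reflections and coincides with $W$.
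\end{proof}

\begin{thm}\label{parity}
Let $H\supset T$ be a closed connected subgroup of $G$. If $|W|$ is invertible in $\K$, then
\[
\widetilde H^i((G/H)/T;\K)=0\quad\text{for}\quad i\notin\{r+2,r+4,\ldots\}.
\]
The integral homology of $(G/H)/T$ has no $p$-torsion for the primes $p$ which do not divide $|W|$.
\end{thm}
\begin{proof}
Let first $G/H=M$ be a flag manifold. Lemma~\ref{average} for $K=G$ and $Y=M$ gives $\widetilde H^*(X)^W=0$, and the vanishing follows from Proposition~\ref{trivial}. In general we apply Lemma~\ref{average} to the right action of $H$ on $T\backslash G$. It shows that the homomorphism
\begin{equation}\label{inj}
H^*(T\backslash G/H)\longrightarrow H^*(T\backslash G/T)
\end{equation}
is injective, which reduces the statement to the flag manifold $G/T$. Finally, $p$-torsion would produce non-zero reduced $\F_p$-cohomology in two consecutive degrees.
\end{proof}

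\section{The Betti numbers of the orbit space}

In this section and the next one $\K=\Q$. For $I\subset S$ put
\[
E_I=\bigotimes_\Gamma\widetilde H^*(X_\Gamma),
\]
where $\Gamma$ runs through the components of $I$ and $E_\emptyset=\Q$. By Theorem~\ref{parity} the Poincar\'e polynomial of $E_I$ has the form $t^{|I|}e_I(t^2)$, where $e_I=\prod_\Gamma e_\Gamma$ is a polynomial. Our task is to find $e_S$.

Denote by $\partial I$ the set of the vertices in $S-I$ which are adjacent to $I$. The set $I$ is a union of components of $J$ if and only if $I\subset J\subset S-\partial I$. So~\eqref{product} and the K\"unneth formula give
\begin{equation}\label{kunneth}
H^*(X_J)=\bigoplus_{I:\;I\subset J\subset S-\partial I}E_I.
\end{equation}

\begin{lem}\label{restriction}
For $\alpha\in J$ the restriction $H^*(X_J)\to H^*(X_{J-\alpha})$ is the identity on the summands $E_I$ with $\alpha\notin I$, and it is zero on the summands with $\alpha\in I$.
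\end{lem}
\begin{proof}
By~\eqref{product} it is enough to prove that $\widetilde H^*(X_\Gamma)\to\widetilde H^*(X_{\Gamma-\alpha})$ is zero for a connected $\Gamma$ containing $\alpha$. Let $I$ be a non-empty union of components of $\Gamma-\alpha$. The projection of $H^*(X_{\Gamma-\alpha})$ to $E_I$ factors through the restriction to $X_I$. Hence the corresponding component of our map factors as
\[
\widetilde H^*(X_\Gamma)\to\widetilde H^*(X_{I\cup\alpha})\to\widetilde H^*(X_I)\to E_I.
\]
The set $I\cup\alpha$ is connected. By Theorem~\ref{parity} the second space lies in degrees of the parity of $|I|+1$, while $E_I$ lies in degrees of the parity of $|I|$. So the composition is zero.
\end{proof}

\begin{prop}\label{onto}
The homomorphism $H_c^*(X-X')\to\widetilde H^*(X)$ is surjective, and
\begin{equation}\label{dominating}
\sum_{\supp w=S}\tau_w=\sum_{I\cup\partial I=S}e_I.
\end{equation}
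\end{prop}
\begin{proof}
We have $X_{J_1}\cap X_{J_2}=X_{J_1\cap J_2}$. Hence the closed cover of $X'$ by the sets $X_{S-\alpha}$ gives the Mayer--Vietoris spectral sequence
\[
\mathcal E_1^{a,b}=\bigoplus_{|J|=r-a}H^b(X_J)\;\Longrightarrow\;H^{a+b}(X,X')=H_c^{a+b}(X-X'),
\]
in which $d_1$ is the alternating sum of the restrictions. By~\eqref{kunneth} and Lemma~\ref{restriction} the complex $\mathcal E_1$ is a direct sum over $I\subset S$. The summand for $I$ is the tensor product of $E_I$ with the augmented cochain complex of the simplex with the vertex set $S-(I\cup\partial I)$. It is acyclic unless this set is empty. Thus $\mathcal E_2$ is the sum of the spaces $E_I$ with $I\cup\partial I=S$, where $E_I$ stands in the column $a=r-|I|$.

All total degrees in $\mathcal E_2$ are congruent to $r$ modulo $2$, so $\mathcal E_2=\mathcal E_\infty$. Comparison with Corollary~\ref{open} gives~\eqref{dominating}. The column $a=0$ of $\mathcal E_\infty$ is the image of $H^*(X,X')$ in $H^*(X)$, and it is equal to $E_S=\widetilde H^*(X)$.
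\end{proof}

\begin{thm}\label{betti}
For any flag manifold $M=G^\C/P$ the Poincar\'e polynomial of $M/T$ is $1+t^re_S(t^2)$, where
\begin{equation}\label{formula}
1+(-1)^re_S(q)=\sum_{w\in W^P}(-1)^{|\supp w|}\tau_w(q)
=\sum_{w\in W^P}\sum_{B\subset\Phi_w}\frac{(q-1)^{|B|}}{(1-q)^{\rk B}}.
\end{equation}
\end{thm}
\begin{proof}
The second equality follows from $\rk\Phi_w=|\supp w|$. To prove the first one put
\[
a_J=\sum_{\supp w\subset J}(-1)^{|\supp w|}\tau_w,\qquad
b_J=\sum_{I:\;I\subset J\subset S-\partial I}(-1)^{|I|}e_I=\prod_\Gamma\bigl(1+(-1)^{|\Gamma|}e_\Gamma\bigr),
\]
where $\Gamma$ runs through the components of $J$. We have to show that $a_S=b_S$. The cells of $M_J$ are the products of the cells of the $M_\Gamma$, and $\tau$ is multiplicative for lists which span independent subspaces. So $a_J=\prod_\Gamma a_\Gamma$, and by induction on the rank $a_J=b_J$ for all $J\neq S$. Changing the order of summation we obtain
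\[
\sum_{J\subset S}(-1)^{|J|}a_J=\sum_{\supp w=S}\tau_w,\qquad
\sum_{J\subset S}(-1)^{|J|}b_J=\sum_{I\cup\partial I=S}e_I.
\]
These sums are equal by~\eqref{dominating}, which implies $a_S=b_S$.
\end{proof}

\begin{rem}
For the complete flag manifolds of $SU(3)$, $SU(4)$ and the exceptional group $G_2$, formula~\eqref{formula} gives the Poincar\'e polynomials
\[
1+t^4,\qquad 1+4t^5+6t^7+t^9,\qquad 1+16t^4+9t^6+4t^8+t^{10}.
\]
\end{rem}

\section{The moment map and the rational homotopy type}

We show that the cohomology of $X$ is spanned by classes supported on regular fibres of the moment map. This will determine the rational homotopy type.

Let a torus $T$ of dimension $r$ act on a locally compact semialgebraic set $Y$, and let $\mu:Y\to\ft^*$ be an invariant continuous map. Denote by $Y_{\rm fin}$ the open set of the points with finite stabilizer. Since $H^*(Y_{\rm fin}/T)=H_T^*(Y_{\rm fin})$, any $c\in H^*(BT)$ defines a class on $Y_{\rm fin}/T$. Suppose that $\mu^{-1}(\xi)$ is a compact subset of $Y_{\rm fin}$, and let $\delta_\xi\in H^r(\ft^*,\ft^*-\xi)$ be the generator given by a fixed orientation. The product $\mu^*\delta_\xi\cdot c$ is supported on $\mu^{-1}(\xi)/T$, so it defines a class
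\[
[\xi,c]\in H_c^*(Y/T).
\]
These classes are compatible with the restriction to closed invariant subsets. They are also compatible with the extension by zero from open invariant subsets which contain $\mu^{-1}(\xi)$.

\subsection{The linear case}

The following lemma is a topological counterpart of the description of the Dahmen--Micchelli space by the local pieces of a multivariate spline; compare~\cite{DPV}.

\begin{lem}\label{span}
Let $V=\bigoplus_{\alpha\in A}\C_\alpha$, where $A$ spans $\ft^*$ and lies in an open half-space, and let $\mu(z)=\sum|z_\alpha|^2\alpha$. Denote by $\Omega$ the complement in $\ft^*$ of all proper subspaces spanned by sublists of $A$. Then the classes $[\xi,c]$ with $\xi\in\Omega$ span $H_c^*(V/T)$, and $[\xi,c]$ depends only on $c$ and the component of $\Omega$ containing $\xi$.
\end{lem}
\begin{proof}
The map $\mu$ is proper and $\mu^{-1}(\Omega)\subset V_{\rm fin}$. So the classes are defined, and in their definition we may replace $\delta_\xi$ by the generator of $H^r_c$ of the component. This gives the last statement. We prove the first one by induction on $|A|$. For the empty list $r=0$ and $V/T$ is a point.

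Choose an extremal ray of the cone spanned by $A$. We may replace any character $\alpha$ by a positive multiple $d\alpha$. Indeed, the map $\C_\alpha\to\C_{d\alpha}$, $\rho e^{i\varphi}\mapsto d^{-1/2}\rho e^{id\varphi}$, is equivariant and preserves $\mu$. On $V/T$ it induces the quotient by the subgroup $\Z_d$ of a circle which acts on $V/T$, so it gives an isomorphism in rational cohomology respecting our classes. Thus we assume that all characters on the chosen ray are equal to $\alpha$. Write $V=V'\oplus\C_\alpha^m$, where $V'$ corresponds to the list $A'$ of the other characters, and put $O=V-V'$. Consider the exact sequence
\[
H_c^*(O/T)\longrightarrow H_c^*(V/T)\longrightarrow H_c^*(V'/T).
\]
If $A'$ spans $\ft^*$, the restrictions of our classes span the last space, by induction and since $\Omega$ is dense. Otherwise $\rk A'=r-1$ and the second map is zero, by Lemma~\ref{linear} and parity. So it remains to show that $H_c^*(O/T)$ is spanned by the classes $[\xi,c]$ with $\xi\in\Omega$ and $\mu^{-1}(\xi)\subset O$.

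Let $K=\ker\alpha$ and let $\fk$ be its Lie algebra. The projection $O/T\to\C P^{m-1}$ is $U(m)$-equivariant, so it is a locally trivial bundle. Its fibre is $V'/K\times\R_{>0}$, where the last coordinate $s$ is the squared norm in $\C_\alpha^m$. Choose a splitting $\ft^*=\fk^*\oplus\R\alpha$ and write $\mu|_{V'}=(\mu_K,h)$. On the fibre we have
\[
\mu(v,s)=(\mu_K(v),h(v)+s).
\]
The restrictions of $A'$ span $\fk^*$, and they lie in an open half-space because the ray is extremal. By induction $H_c^*(V'/K)=H_c^*(V'/K^0)$ is spanned by the classes $[\eta,c|_K]$, where $c\in H^*(BT)$ and $\eta$ belongs to the corresponding set $\Omega_K\subset\fk^*$.

For such $\eta$ take $\xi=(\eta,N)$, where $N$ is greater than the maximum of $|h|$ on the compact set $\mu_K^{-1}(\eta)$. Then $\mu^{-1}(\xi)\subset O$. We also have $\xi\in\Omega$ for large $N$: a proper subspace spanned by a sublist of $A$ which contains $(\eta,N)$ for two values of $N$ contains $\alpha$, and this contradicts $\eta\in\Omega_K$. The preimage of $\xi$ under the homotopy $(\mu_K(v),\theta h(v)+s)$, $0\leq\theta\leq1$, is compact and consists of points with finite stabilizer. Hence the restriction of $[\xi,c]$ to the fibre is, up to sign, the product of $[\eta,c|_K]$ and the generator of $H^1_c(\R_{>0})$.

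Thus the restrictions of our classes span the compactly supported cohomology of the fibre. By the Leray--Hirsch theorem these classes generate $H_c^*(O/T)$ as a module over $H^*(\C P^{m-1})$. The generator of $H^2(\C P^{m-1})$ pulls back to the class $\pm\alpha\in H^2(BT)$ on $O_{\rm fin}/T$, so it takes $[\xi,c]$ to $\pm[\xi,\alpha c]$. This completes the proof.
\end{proof}

\subsection{Application to homogeneous spaces}

We realize the flag manifold $M$ as a coadjoint orbit with its K\"ahler structure and denote by $\mu:M\to\ft^*$ the moment map. The fibre over a regular value consists of points with finite stabilizer, so it lies in $M-M'$.

\begin{prop}\label{classes}
The space $\widetilde H^*(X)$ is spanned by the classes $[\xi,c]$, where $\xi$ is a regular value of $\mu$ and $c\in H^*(BT)$.
\end{prop}
\begin{proof}
By Proposition~\ref{onto} it is enough to prove this for $H_c^*(X-X')$. For a suitable generic $\nu\in\ft$ the function $f=\langle\mu,\nu\rangle$ takes distinct values at the fixed points, and $C_w$ is the set of points whose ascending gradient trajectories converge to $w$, see~\cite{A}. Thus $f<f(w)$ on $C_w-w$, and $\overline{C_w}-C_w$ consists of cells $C_v$ with $f(v)<f(w)$.

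Order the elements $w_1,w_2,\ldots$ with the support $S$ by the increasing values of $f$. The sets $Z_j=C_{w_1}\cup\ldots\cup C_{w_j}$ are closed in $M-M'$. We prove by induction on $j$ that our classes span $H_c^*(Z_j/T)$. Put $w=w_j$ and consider the exact sequence
\[
H_c^*(C_w/T)\longrightarrow H_c^*(Z_j/T)\longrightarrow H_c^*(Z_{j-1}/T).
\]
It is enough to show that the image of the first map is spanned by classes $[\xi,c]$.

The cell $C_w$ is an invariant K\"ahler submanifold. By the equivariant Darboux theorem $w$ has a neighbourhood $D$ in $C_w$ which is identified with a ball in $V_w$ in such a way that $\mu=\mu(w)\pm\sum|z_\alpha|^2\alpha$. The map $H_c^*(D/T)\to H_c^*(C_w/T)$ is onto, since $C_w/T$ is an open cone with the vertex $w$. The components of $\Omega$ in Lemma~\ref{span} are open cones, and the regular values of $\mu$ are dense. So $H_c^*(D/T)$ is spanned by classes $[\xi,c]$ in which $\xi$ is a regular value as close to $\mu(w)$ as we wish. On the compact set $\overline{Z_j}-D$ we have $f<f(w)$. Hence $\mu^{-1}(\xi)\cap Z_j\subset D$ for $\xi$ close to $\mu(w)$, and the extension by zero of the class $[\xi,c]$ of $D/T$ is the class $[\xi,c]$ of $Z_j/T$.
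\end{proof}

\begin{thm}\label{wedge}
For any closed connected subgroup $H\supset T$ of $G$ the orbit space $(G/H)/T$ is simply connected and has the rational homotopy type of a finite, possibly empty, wedge of spheres whose dimensions belong to $\{r+2,r+4,\ldots\}$.
\end{thm}
\begin{proof}
The manifold $G/H$ is simply connected, and so is its quotient by a connected compact group~\cite[II.6]{B}. For $r=1$ the orbit space is a point or an interval, so let $r\geq2$. Recall~\cite[Theorem 24.5]{FHT} that a simply connected space is rationally a wedge of spheres if and only if its rational Hurewicz map is onto, and that simply connected suspensions have this property.

Let $X=(G/T)/T$. By Proposition~\ref{classes} there are finitely many regular values $\xi_i$ such that the classes $[\xi_i,c]$ span $\widetilde H^*(X)$. Choose disjoint open balls $D_i\ni\xi_i$ which consist of regular values. Then $\mu^{-1}(D_i)/T\cong D_i\times Y_i$, where $Y_i=\mu^{-1}(\xi_i)/T$. Collapsing the complement of these sets we get a map
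\[
X\longrightarrow\bigvee_i\Sigma^r(Y_i)_+
\]
which is surjective in rational cohomology. Its target is a simply connected suspension, so it is rationally a wedge of spheres. Choose among these spheres a subset whose cohomology classes map to a basis of $\widetilde H^*(X)$, and project to their wedge. The composition is a rational cohomology isomorphism of simply connected spaces, that is, a rational homotopy equivalence.

For general $H$ the projection $X\to(G/H)/T$ is onto in rational homology by~\eqref{inj}. Hence the rational Hurewicz map of $(G/H)/T$ is onto as well. The dimensions of the spheres are given by Theorem~\ref{parity}.
\end{proof}

\section{The structure of the orbit space $G_{n,k}/T^n$}

Put $X_{n,k}=G_{n,k}/T^n$. The Grassmannian is a flag manifold of $SU(n)$, whose maximal torus has the same orbits as $T^n$. Thus $r=n-1$ and $W=S_n$. The orthogonal complement gives a homeomorphism $X_{n,k}\cong X_{n,n-k}$.

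Theorem~\ref{parity} excludes $p$-torsion only for $p>n$. The next lemma lets us replace this bound by one which does not grow with $n$.

\begin{lem}\label{contractible}
The quotient of $G_{n,k}$ by the subgroup $U(k)\times T^{n-k}\subset U(n)$ is contractible.
\end{lem}
\begin{proof}
Write an orthonormal $k$-frame as a matrix with the upper $(k\times k)$-block $Q$ and the lower block $R$, so that $Q^*Q+R^*R=1$. By the polar decomposition $Q^*Q$ determines $Q$ up to the left multiplication by $U(k)$. Hence $R$ identifies the quotient of the Stiefel manifold by this left action with the convex set $\{R\mid R^*R\leq1\}$. Our space is the quotient of this set by the linear action of $T^{n-k}$ from the left and $U(k)$ from the right. The homotheties contract it to a point.
\end{proof}

\begin{thm}\label{grass}
For all $1\leq k\leq n-1$ the following holds.
\begin{enumerate}
\item The orbit space $G_{n,k}/T^n$ is simply connected and has the rational homotopy type of a wedge of spheres whose dimensions belong to $\{n+1,n+3,\ldots\}$.
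\item Its integral homology has no $p$-torsion for $p>\min(k,n-k)$.
\item Its rational Poincar\'e polynomial is $1+t^{n-1}e_{n,k}(t^2)$, where the polynomials $e_{n,k}$, together with $e_{n,0}=e_{n,n}=0$, are determined by the identity~\eqref{gen} in $\Q(q)[u][[z]]$.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement is a case of Theorem~\ref{wedge}.

For the second one we may assume that $k\leq n-k$. Let $p>k$. The Weyl group of $U(k)\times T^{n-k}$ is $S_k$, so Lemma~\ref{average} and Lemma~\ref{contractible} give $\widetilde H^*(X_{n,k};\F_p)^{S_k}=0$. By Proposition~\ref{trivial} it follows that $\widetilde H^i(X_{n,k};\F_p)=0$ for $i\notin\{n+1,n+3,\ldots\}$. As before, this excludes $p$-torsion.

To prove the third statement denote by $\chi_{n,k}(q)$ the right hand side of~\eqref{formula}, and let $q$ be a prime power. Every $k$-dimensional subspace $L\subset\F_q^n$ has a unique reduced echelon basis, and the positions of the pivots determine the Schubert cell $C_w$ of $L$. The free entries correspond to the roots $x_i-x_j\in\Phi_w$, where $j$ is the pivot of a basis vector and $i$ is the position of the entry in it. The non-zero free entries form a subset $B\subset\Phi_w$, and there are $(q-1)^{|B|}$ subspaces with given $w$ and $B$. We regard $B$ as a graph with the vertices $1,\ldots,n$ and denote by $\kappa(L)$ the number of its components. Then $\rk B=n-\kappa(L)$, and therefore
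\begin{equation}\label{count}
\chi_{n,k}(q)=\sum_{L\subset\F_q^n,\;\dim L=k}(1-q)^{\kappa(L)-n}.
\end{equation}
For $k=0$ and $k=n$ this sum is $1$, in agreement with our convention.

By the uniqueness of the echelon basis, $L$ is the direct sum of its intersections with the coordinate subspaces of a partition of $\{1,\ldots,n\}$ if and only if no edge of $B$ joins different blocks. So $L$ is given, in a unique way, by a partition into $\kappa(L)$ blocks and an indecomposable subspace on each block. Let $\Psi(u,x)$ be the exponential generating function of the indecomposable subspaces, where $u$ marks the dimension. The exponential formula gives
\[
\sum_{n\geq0}\sum_{L\subset\F_q^n}s^{\kappa(L)}u^{\dim L}\frac{x^n}{n!}=e^{s\Psi(u,x)}
=\Bigl(\sum_{n,k}\binom nk_{\!q}u^k\frac{x^n}{n!}\Bigr)^s,
\]
where the second equality follows from the first one for $s=1$. Put $s=1-q$ and $x=z/(1-q)$. By~\eqref{count} and Theorem~\ref{betti} we obtain~\eqref{gen} for every prime power $q$. The coefficients on both sides are rational functions of $q$, so the identity holds in general.
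\end{proof}

\subsection{Explicit formulas}

For fixed $k$ the identity~\eqref{gen} gives a closed expression in $n$. We write it down for $k=2$ and $k=3$.

\begin{cor}\label{explicit}
Let $n\geq4$ and $\varepsilon=(-1)^n$. Then $e_{n,2}(q)=q^{n-3}+q^{n-5}+\cdots$, where only the positive powers of $q$ are taken, and
\begin{multline*}
e_{n,3}(q)=\varepsilon+\frac{q^{n-3}\bigl((1+q)^n-1-q-q^2\bigr)-\varepsilon}{(q^2-1)(q^3-1)}\\
-\frac{(1+q)^n-q^n-1-(1+\varepsilon)q}{(q-1)(q^2-1)}
+\frac{(2^n-3-\varepsilon)\,q(q+1)}{6(q-1)^2}.
\end{multline*}
\end{cor}
\begin{proof}
The coefficient $\binom nk_q$ is the value at $y=q^n$ of the polynomial $\prod_{i=0}^{k-1}(y-q^i)/(q^k-q^i)$. Let $g_k$ be obtained from this polynomial by replacing each $y^j$ with $\exp(-\frac{q^j-1}{q-1}z)$. Summing over $n$ we see that the right hand side of~\eqref{gen} is $e^z(1+g_1u+g_2u^2+\cdots)^{1-q}$. Its coefficients at $u^2$ and $u^3$ are
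\[
e^z\Bigl((1-q)g_2+\binom{1-q}{2}g_1^2\Bigr),\qquad
e^z\Bigl((1-q)g_3+q(q-1)g_1g_2+\binom{1-q}{3}g_1^3\Bigr).
\]
These are linear combinations of exponentials, and it remains to take the coefficients at $z^n/n!$.
\end{proof}

In the following tables, for $G_{6,3}/T^6$ and $G_{7,3}/T^7$ respectively, the first row lists the dimensions of the spheres in the wedge and the second row lists their numbers:
\[
\left[\begin{array}{cccc}7&9&11&13\\6&10&6&1\end{array}\right],\qquad
\left[\begin{array}{cccccc}8&10&12&14&16&18\\14&36&36&22&7&1\end{array}\right].
\]

\begin{rem}
The coefficient at $q$ in $e_{n,3}$ is $(2^n-3-\varepsilon)/6-n+1+\varepsilon$. This is the Betti number of $X_{n,3}$ in degree $n+1=r+2$, and it is positive for $n\geq6$. So the lower bound on the degrees in Theorem~\ref{parity} and Theorem~\ref{grass} is attained.
\end{rem}

\subsection{On the torsion}

The Schubert cells of $G_{n,k}$ correspond to the Young diagrams in the rectangle $k\times(n-k)$. The graph $\Phi_w$ has the rows and the columns as its vertices and the boxes as its edges. For a non-empty diagram with $a$ rows and $b$ columns we have $\rk\Phi_w=a+b-1$. By the proof of Lemma~\ref{linear}, $\tau_w=0$ if the graph has a bridge, and in particular if $a=1$ or $b=1$.

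For $G_{4,2}$ only the empty diagram and the square contribute, and Lemma~\ref{linear} gives the homology of $S^5$ over any field, in agreement with~\cite{BT4}. For larger $n$ the wedge decomposition does not hold integrally. To see this we use the result of~\cite{BT5},~\cite{S5}: the reduced integral homology of $X_{5,2}$ is $\Z_2$ in degree $5$, $\Z$ in degree $8$ and zero otherwise.

\begin{prop}\label{pi5}
For $n\geq5$ and $2\leq k\leq n-2$ the space $G_{n,k}/T^n$ is $4$-connected and $\pi_5(G_{n,k}/T^n)=\Z_2$. In particular, it is not homotopy equivalent to a wedge of spheres.
\end{prop}
\begin{proof}
Let $Y\subset X_{n,k}$ be the image of the cells whose diagrams lie in one of the rectangles $2\times3$ and $3\times2$. Then $Y$ is $X_{5,2}$, or $X_{5,3}$, or their union along $X_{4,2}=S^5$. Any other cell has $\tau_w=0$ or $\rk\Phi_w\geq5$. By Lemma~\ref{linear} we get $H^i(X_{n,k},Y)=0$ for $i\leq6$ and any field. So $Y$ and $X_{n,k}$ have the same integral homology in the degrees $\leq5$.

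The same argument gives $H_5(X_{5,2},X_{4,2};\Z)=0$. Hence $H_5(X_{4,2};\Z)=\Z$ maps onto $H_5(X_{5,2};\Z)=\Z_2$, and likewise onto $H_5(X_{5,3};\Z)=\Z_2$. By the Mayer--Vietoris sequence, in all three cases $\widetilde H_i(Y;\Z)=0$ for $i\leq4$ and $H_5(Y;\Z)=\Z_2$. Since $X_{n,k}$ is simply connected, the Hurewicz theorem completes the proof.
\end{proof}

The vanishing of the integral cohomology in the degrees $1,\ldots,4$ is also contained in~\cite{AM},~\cite{KS}.

\begin{rem}
For $k=2$ the only non-empty diagrams with $\tau_w\neq0$ are the rectangles $2\times b$, $b\geq2$, for which $\tau_w=q+\cdots+q^{b-1}$. Thus, over any field, the Betti numbers of $X_{6,2}$ are at most $1$ in the degrees $0,5,6,7,8,9,11$ and vanish otherwise. The same list of degrees is found in~\cite{IT}. However, the groups $H_6(X_{6,2};\Z_2)=\Z_2^3$ and $H_7(X_{6,2};\Z_2)=\Z_2^{11}$ stated in the preprint version of that paper exceed this bound, so our results disagree with it in these two degrees.
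\end{rem}

\end{document}
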